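\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}

\newcommand{\C}{{\mathscr{C}}}
\newcommand{\D}{{\mathscr{D}}}
\newcommand{\Ss}{{\mathscr{S}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\Oo}{{\mathcal{O}}}
\newcommand{\h}{{\mathrm{H}}}
\newcommand{\K}{{\mathrm{K}}}
\newcommand{\R}{{\mathrm{R}}}
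\newcommand{\kk}{{\mathbf{k}}}
\newcommand{\OI}{{\mathbf{OI}}}
\newcommand{\FI}{{\mathbf{FI}}}
\newcommand{\fa}{{\mathfrak{a}}}
\newcommand{\fb}{{\mathfrak{b}}}
\newcommand{\bu}{{\bullet}}

\title{A structure theorem for $\mathbf{OI}_d$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, over any field, the bounded derived category of finitely generated $\OI_d$-modules is generated by the concatenation products of $2^d$ explicit modules, all but one of which come from Grassmannians. G\"unt\"urk\"un and Snowden proved the case $d=1$ and posed the extension to $d>1$ as an open problem. As applications, we construct local cohomology functors and prove their finiteness, and we show that the Grothendieck ring is generated by $2^d$ elements.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The category $\OI$ of finite totally ordered sets and increasing maps is one of the basic categories of representation stability. Its modules arise, for example, as homology groups of unitriangular groups \cite{pss}. They are well understood. Gan and Li \cite{gl} gave an inductive method, based on the shift functor, which reduces questions about an $\OI$-module to questions about simpler ones. G\"unt\"urk\"un and Snowden \cite{gs} proved that over a field the derived category is generated by an explicit family of standard modules. Their theorem allows one to prove a finiteness statement for all modules by checking it on that family.

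The category $\OI$ is the first of a series $\OI_1, \OI_2, \ldots$ introduced by Sam and Snowden \cite{ss1}. In $\OI_d$, each point outside the image of a map carries one of $d$ colors. An $\OI_d$-module is a module over the free commutative shuffle algebra on $d$ generators of degree one, and every $\FI_d$-module restricts to one. Sam and Snowden proved that finitely generated $\OI_d$-modules are Noetherian and have rational Hilbert series. G\"unt\"urk\"un and Snowden asked for a structure theory when $d>1$ \cite[\S 1.4.6]{gs}. They predicted that it would involve geometry which is invisible for $d=1$, and that their methods would not extend easily.

The method of Gan and Li does not extend directly either. It works by reducing to modules for which the natural map $V\to\Sigma V$ to the shift is injective. For general $d$ this map becomes $\kk^d\otimes V\to\Sigma V$. If $d\geqslant 2$, it has a kernel for every nonzero submodule $V$ of every shift of the polynomial ring in $d$ variables.

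In this paper we prove a generation theorem for all $d$, in all characteristics. The shift functor removes the first point of an ordered set. Our induction instead cuts the set at every possible place, and expresses a module in terms of modules in two variables which are simpler in each variable (Proposition \ref{key}).

\subsection{Notations}
We fix a field $\kk$ and an integer $d\geqslant 1$, and put $E=\kk^d$. The objects of $\OI_d$ are the sets $[n]=\{1,\ldots,n\}$ for $n\geqslant0$. A morphism $[m]\to[n]$ is an increasing map together with a coloring of the complement of its image by $d$ colors. We record it as a word of length $n$, with a symbol $\bu$ at each point of the image and a basis vector of $E$ at every other point. The linear span of these morphisms is
\[ \C(m,n)=\text{the part of degree $m$ in $\bu$ of }(E\oplus\kk\bu)^{\otimes n}. \]
The composite $g\circ f$ is obtained by substituting the letters of $f$ for the bullets of $g$, and the identity of $[n]$ is $\bu^n$. Juxtaposition $fg$ always denotes concatenation of words. One has
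\[ (fg)\circ(f'g')=(f\circ f')(g\circ g') \]
whenever the right side is defined. We regard $\Lambda^jE$ as a subspace of $E^{\otimes j}=\C(0,j)$ by the antisymmetrization map, which involves no denominators.

An $\OI_d$-module is a linear functor $V$ from $\C$ to vector spaces. We write $V_n$ for its value on $[n]$ and $f\cdot x$ for the action. The module $M(m)=\C(m,-)$ is projective, and $\kk_m$ denotes the simple module concentrated in degree $m$. The shift $\Sigma V$ has $(\Sigma V)_n=V_{n+1}$, with $f$ acting as $\bu f$. Let $\D$ be the bounded derived category of finitely generated $\OI_d$-modules, and let $\K_0$ be its Grothendieck group.

We say that $V$ has \emph{rank at most $r$} if for every $x\in V_n$ there is an integer $t$ such that
\begin{equation}\label{rank}
(\bu^q\,\omega_1\cdots\omega_t\,\bu^{n-q})\cdot x=0
\quad\text{for all } 0\leqslant q\leqslant n \text{ and } \omega_1,\ldots,\omega_t\in\Lambda^{r+1}E.
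\end{equation}
Every module has rank at most $d$.

\subsection{Concatenation product and atoms}
For modules $V$ and $W$, define a module $V*W$ by
\[ (V*W)_n=\bigoplus_{a+b=n}V_a\otimes W_b . \]
For a word $f$ and $y\in V*W$, the component of $f\cdot y$ in $V_a\otimes W_b$ is found as follows. Write $f=f'f''$ with $f'$ of length $a$, and apply $f'\otimes f''$ to the component of $y$ in their source. The product $*$ is associative and exact in each variable, with unit $\kk_0$. Thus $\K_0$ is a ring.

A quotient $Q$ of $E$ gives a module $T(Q)$ with $T(Q)_n=Q^{\otimes n}$, on which a word acts by inserting the images of its letters. The same formula makes sense when $Q$ is a vector bundle. Let $\Gr(r)$ be the Grassmannian of $r$-dimensional quotients of $E$, with tautological quotient bundle $Q$. For a partition $\lambda$ with at most $r$ rows and at most $d-r$ columns, define the \emph{atom}
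\[ Z(r,\lambda)=\h^0\big(\Gr(r),\,\mathbf{S}_\lambda Q\otimes T(Q)\big), \]
where $\mathbf S_\lambda$ is the Schur functor. We call $r$ the rank of the atom. There are $\sum_r\binom dr=2^d$ atoms. The only one of rank $0$ is the unit $\kk_0$, and the only one of rank $d$ is $M(0)=T(E)$. Another example is $Z(1,\emptyset)=\Sym(E)$.

A \emph{standard module} is a finite $*$-product of atoms and copies of $\kk_1$. For instance, $M(m)=M(0)*\kk_1*M(0)*\cdots*\kk_1*M(0)$, with $m$ copies of $\kk_1$.

\subsection{Main results}
Our first theorem is the structure theorem.

\begin{theorem}\label{generation}
The standard modules are finitely generated, and they generate $\D$ as a triangulated category.
\end{theorem}

Only shifts and cones are needed here, not direct summands. Suppose therefore that a property holds for the standard modules, and holds for the third term of an exact triangle whenever it holds for the other two. Then every finitely generated module has it. Our other results are proved in this way.

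Let $\D_{\leqslant r}\subset\D$ consist of the complexes whose cohomology modules have rank at most $r$. Let $\D_{>r}$ be the triangulated subcategory generated by the standard modules having a factor which is an atom of rank greater than $r$.

\begin{theorem}\label{local}
Let $0\leqslant r\leqslant d$. Then $\Hom(\D_{\leqslant r},\D_{>r})=0$, and every $V\in\D$ lies in a functorial exact triangle
\[ \Gamma_rV\longrightarrow V\longrightarrow V'\longrightarrow \qquad\text{with }\ \Gamma_rV\in\D_{\leqslant r},\quad V'\in\D_{>r}. \]
Moreover, $\D_{\leqslant r}$ is generated by the standard modules all of whose atoms have rank at most $r$.
\end{theorem}

Thus the inclusion $\D_{\leqslant r}\to\D$ has a right adjoint $\Gamma_r$. Its cohomology modules are the local cohomology modules of $V$ with support in rank at most $r$. The theorem says in particular that they are finitely generated, and that almost all of them vanish.

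\begin{theorem}\label{ring}
The ring $\K_0$ is generated by $2^d$ elements, namely the classes of $\kk_1$ and of the atoms of positive rank. Every class in $\K_0$ is killed by a polynomial in $\Sigma$ whose roots lie in $\{0,1,\ldots,d\}$.
\end{theorem}

Consequently, for every additive function $\mu:\K_0\to\mathbb Q$ and every finitely generated module $V$, there are polynomials $p_j$ such that
\[ \mu(\Sigma^nV)=\sum_{j=1}^dp_j(n)\,j^n\qquad\text{for } n\gg0. \]
The function $\mu(V)=\dim V_0$ recovers the known shape of Hilbert functions. For $d=1$, the formula is a version in $\K_0$ of the asymptotics of multiplicities in $\Sigma^nV$ about which Gan and Li ask in \cite[Section 5]{gl}. In Subsection \ref{regsection} we also illustrate Theorem \ref{generation} by applying it to minimal resolutions.

\subsection{Relation to earlier work}
For $d=1$ the atoms are $\kk_0$ and $M(0)$, and
\[ M(0)*M(0)\cong M(0)\oplus\big(M(0)*\kk_1*M(0)\big) \]
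by \eqref{MM} below. Theorem \ref{generation} then reduces to the generation theorem described in \cite[\S1.3.2]{gs}, of which it gives a short new proof. The concatenation product of \cite{gs} corresponds to $V*\kk_1*W$.

For $\FI_d$-modules in characteristic zero, Sam and Snowden \cite{ss2} found generators for the derived category on Grassmannians, and a semi-orthogonal decomposition by rank. Our atoms and Theorem \ref{local} are modeled on their results, but we do not use them. In their theory a generator involves one Grassmannian. Here it involves an arbitrarily long sequence of Grassmannians.

Two ideas come from the theory of polynomial identities. Proposition \ref{key} is related to Lewin's description of the quotient of a free algebra by a product of two ideals \cite{lewin}. The use of alternating sets of letters to make coordinates act, as in Lemma \ref{sub}, is a familiar device there; see \cite{agpr}.

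We do not extend every result of \cite{gs}. We do not determine the relations in $\K_0$ or classify injective modules. Finiteness of injective dimension is false for $d\geqslant2$ (Example \ref{injdim}).

\subsection{Organization}
Section 2 introduces modules in several variables and the ideals used in the induction. Section 3 proves the key proposition. The main theorems are proved in Section 4, and Section 5 lists some open questions.

\section{Preliminaries}

Throughout, $X$ is a finite product of Grassmannians of $E$, possibly a point. For $s\geqslant0$, an \emph{$s$-module on $X$} is a $\kk$-multilinear functor from $\C^s$ to quasi-coherent sheaves on $X$. So a $0$-module is a sheaf, and a $1$-module on a point is an $\OI_d$-module. If $V$ is an $s$-module, then $V_n$ is the $(s-1)$-module obtained by fixing the first variable. The tensor product of an $s$-module and an $s'$-module is the $(s+s')$-module given by $(V\otimes W)_{\mathbf m,\mathbf n}=V_{\mathbf m}\otimes W_{\mathbf n}$. We omit pullbacks along projections from the notation.

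An $s$-module is \emph{finitely generated} if it is a quotient of a finite sum of modules $M(m_1)\otimes\cdots\otimes M(m_s)\otimes\F$ with $\F$ coherent. The category $\OI_d^s$ is Gr\"obner, so its finitely generated modules over a Noetherian ring are Noetherian \cite[\S\S 4.3, 7.1]{ss1}. Applying this on a finite affine cover of $X$, we see that submodules of finitely generated $s$-modules are finitely generated. We write $\D(X,s)$ for the derived category of bounded complexes with finitely generated cohomology. In particular $\D(\mathrm{pt},1)=\D$.

Let $N$ be a module in at least two variables. We define modules $\Psi N$ and $\Phi N$ in one variable fewer, by merging the first two variables:
\[ (\Psi N)_n=\bigoplus_{a=0}^nN_{a,\,n-a},\qquad (\Phi N)_n=\bigoplus_{p=1}^nN_{p-1,\,n-p}. \]
Let $f=f_1\cdots f_n$ be a word. For $y\in\Psi N$ and $z\in\Phi N$ we put
\begin{align*}
(f\cdot y)_a&=(f_{\leqslant a},f_{>a})\cdot y_j, &&\text{where $j$ is the number of bullets in $f_{\leqslant a}$},\\
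(f\cdot z)_p&=(f_{<p},f_{>p})\cdot z_j, &&\text{if $f_p$ is the $j$-th bullet of $f$},
\end{align*}
and $(f\cdot z)_p=0$ if $f_p\in E$. Both functors are exact, and
\[ \Psi(V\otimes W)=V*W,\qquad \Phi(V\otimes W)=V*\kk_1*W. \]
In the other direction, we can split the first variable of a module $V$ in two. Put $(\Res V)_{a,b}=V_{a+b}$, with $(u,v)$ acting as $uv$. Put $(\Res^+V)_{a,b}=V_{a+1+b}$, with $(u,v)$ acting as $u\bu v$. Taking components identifies maps $V\to\Psi N$ with maps $\Res V\to N$, so $\Psi$ is right adjoint to $\Res$.

Finally, let $p:X\times Y\to X$ be the projection, where $Y$ is another product of Grassmannians. We compute $\R p_*$ by the \v Cech complex of a finite affine cover of $Y$. It is formed degree by degree, so it commutes with $\Psi$ and $\Phi$.

\begin{lemma}\label{fg}
The functors $\Psi$, $\Phi$, $\Res$, $\Res^+$ and $\R^ip_*$ preserve finite generation.
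\end{lemma}

\begin{proof}
The first four functors are exact, so it suffices to evaluate them on products of modules $M(m)$. Cutting words shows that $\Res M(m)$ and $\Res^+M(m)$ are finite sums of modules $M(j)\otimes M(j')$. Clearly $\Phi(M(m)\otimes M(m'))=M(m+m'+1)$. For $\Psi$ we claim that
\begin{equation}\label{MM}
M(m)*M(m')\cong M(m+m')\oplus\big(E\otimes M(m+m'+1)\big).
\end{equation}
The left side has a basis of pairs $(w,a)$, where $w$ is a morphism of $\OI_d$ with $m+m'$ bullets, exactly $m$ of which lie in $w_{\leqslant a}$. For fixed $w$, the possible values of $a$ form an interval. Send $w\in M(m+m')$ to $\sum_a(w,a)$. Send $\sum_ac_a(w,a)$ to $\sum_p(c_p-c_{p-1})\,w_p\otimes w^{(p)}$, where $p$ and $p-1$ both lie in the interval, and $w^{(p)}$ is $w$ with its $p$-th letter replaced by $\bu$. These maps are homomorphisms, because the two cuts next to a newly inserted letter receive equal coefficients. They form a short exact sequence, which splits since its last term is projective.

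For $\R^ip_*$, write $V=P/V'$, where $P$ is a finite sum of modules $M(m_1)\otimes\cdots\otimes M(m_s)\otimes\F$. Then $\R^ip_*P$ is finitely generated, because $\R^ip_*\F$ is coherent. Since $V'$ is finitely generated, the exact sequence $\R^ip_*P\to\R^ip_*V\to\R^{i+1}p_*V'$ gives the result by descending induction on $i$.
\end{proof}

An \emph{ideal} is a family of subspaces $\fa(m,n)\subset\C(m,n)$ which is closed under composition and under concatenation with arbitrary morphisms, on either side. The product $\fa\fb$ of two ideals is the span of the concatenations $fg$ with $f\in\fa$ and $g\in\fb$. It is again an ideal. Indeed, for a word $h$ one has
\[ h\circ(fg)=(h'\circ f)(h''\circ g),\qquad (fg)\circ h=(f\circ h')(g\circ h''), \]
in each case for a suitable factorization $h=h'h''$. Powers of ideals always refer to this product. An ideal \emph{kills} a module, in a given variable, if its elements act as zero.

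For $0\leqslant r\leqslant d$, let $\fa_r$ be the set of morphisms which act as zero on the module $T(Q)$ on $\Gr(r)$. That is,
\[ \fa_r(m,n)=\ker\Big(\C(m,n)\longrightarrow \h^0\big(\Gr(r),(Q^*)^{\otimes m}\otimes Q^{\otimes n}\big)\Big). \]
This is an ideal, since concatenation of words corresponds to the tensor product of maps. It contains $\Lambda^{r+1}E$, and $\fa_r(0,0)=0$.

We say that an $s$-module on $X$ has rank at most $r$ in the first variable if \eqref{rank} holds in that variable for all sections $x$ over affine open sets, in every multidegree.

\begin{lemma}\label{nil}
A finitely generated $s$-module has rank at most $r$ in the first variable if and only if it is killed by a power of $\fa_r$ in that variable.
\end{lemma}

\begin{proof}
The operator in \eqref{rank} belongs to $\fa_r^t$, which gives one implication.

For the converse we first show that $\fa_r(0,n)$ is spanned by the elements $h\circ\omega$ with $h\in\C(r+1,n)$ and $\omega\in\Lambda^{r+1}E$. View $E^{\otimes n}$ as the space of functions on $d\times n$ matrices which are linear in each column. An element of $\fa_r(0,n)$ vanishes on all matrices of rank at most $r$ over $\overline\kk$. The ideal generated by the minors of size $r+1$ is prime over any field \cite{he}, so it contains this element. The multilinear part of that ideal is spanned by products of one minor and one entry from each remaining column. These are the elements $h\circ\omega$.

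Now let $V$ have rank at most $r$. On a finite affine cover of $X$, choose finitely many generating sections. Suppose that their degrees in the first variable are at most $n_0$, and that \eqref{rank} holds for all of them with the same $t$. Let $x$ be one of them, of degree $n$. Consider a concatenation $f$ of $(n_0+1)t$ elements of $\fa_r$, with $n$ bullets in total. Divide its factors into $n_0+1$ groups of $t$ consecutive ones. Some group contains no bullet. By the previous paragraph, $f$ is therefore a linear combination of morphisms
\[ (f'h_1\cdots h_tf'')\circ(\bu^q\omega_1\cdots\omega_t\bu^{n-q}), \]
and so $f\cdot x=0$. Since $\fa_r^{(n_0+1)t}$ is closed under precomposition, it kills $V$.
\end{proof}

We shall use two facts about $\Gr(r)$, both valid in every characteristic.
\begin{enumerate}
\item[(G1)] The bundles $\mathbf S_\lambda Q\otimes Q^{\otimes n}$ have no higher cohomology. Indeed, they are filtered by Schur functors of $Q$, to which Kempf's vanishing theorem applies; see \cite[II.4]{jantzen}.
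\item[(G2)] The bundles $\mathbf S_\lambda Q$, where $\lambda$ has at most $r$ rows and at most $d-r$ columns, form a full exceptional collection \cite{blv, kapranov}. Hence their external tensor products generate the bounded derived category of coherent sheaves on any product of Grassmannians, as a triangulated category.
\end{enumerate}

\section{A key proposition}

Let $\fa$ and $\fb$ be ideals with $\fa(0,0)=\fb(0,0)=0$. Let $V$ be a finitely generated $s$-module on $X$ which is killed by $\fa\fb$ in the first variable. For $0\leqslant a\leqslant n$, define two subobjects of $V_n$:
\[ F_a=\sum_{m}\big(\fa(m,a)\,\bu^{n-a}\big)\cdot V_{m+n-a},\qquad G_a=\sum_m\big(\bu^a\,\fb(m,n-a)\big)\cdot V_{a+m}. \]
So $F_a$ comes from the action of $\fa$ on the first $a$ positions, and $G_a$ from the action of $\fb$ on the remaining positions. As $\fa$ and $\fb$ are closed under concatenation with $\bu$, we have
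\[ 0=F_0\subset F_1\subset\cdots\subset F_n,\qquad G_0\supset G_1\supset\cdots\supset G_n=0. \]
Put
\begin{align*}
N^1_{a,b}&=F_a\cap G_a\subset V_{a+b}, & N^2_{a,b}&=F_{a+1}\cap G_a\subset V_{a+1+b},\\
N^3_{a,b}&=V_{a+b}/(F_a+G_a), & N^4_{a,b}&=V_{a+1+b}/(F_{a+1}+G_a).
\end{align*}

\begin{proposition}\label{key}
Each $N^i$ is a finitely generated $(s+1)$-module, killed by $\fa$ in the first variable and by $\fb$ in the second. There is an exact sequence
\[ 0\longrightarrow\Psi N^1\longrightarrow\Phi N^2\longrightarrow V\longrightarrow\Psi N^3\longrightarrow\Phi N^4\longrightarrow0. \]
\end{proposition}

\begin{proof}
Let $u\in\C(a,a')$ and $v\in\C(b,b')$, and consider $uv:V_{a+b}\to V_{a'+b'}$. For $f\in\fa(m,a)$ and $g\in\fb(m,b)$ we have
\[ (uv)\circ(f\bu^b)=(u\circ f)\,v,\qquad (uv)\circ(\bu^ag)=u\,(v\circ g). \]
Together with the identities $uv=(u\bu^{b'})\circ(\bu^av)=(\bu^{a'}v)\circ(u\bu^b)$, which hold for all $u$ and $v$, this gives the following.
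\begin{enumerate}
\item[(i)] The map $uv$ sends $F_a$ into $F_{a'}$ and $G_a$ into $G_{a'}$.
\item[(ii)] If $u\in\fa$, then $uv$ has image in $F_{a'}$, and it kills $G_a$.
\item[(iii)] If $v\in\fb$, then $uv$ has image in $G_{a'}$, and it kills $F_a$.
\end{enumerate}
The last assertions of (ii) and (iii) use that $\fa\fb$ kills $V$.

By (i), $N^1$ is a submodule and $N^3$ is a quotient of $\Res V$. Applying (i) to the pairs $(u\bu,v)$ and $(u,\bu v)$, we see that $N^2$ is a submodule and $N^4$ is a quotient of $\Res^+V$. All four are finitely generated by Lemma \ref{fg}. By (ii) and (iii), the modules $N^1$ and $N^3$ are killed as stated. If $u\in\fa$, then (ii) for the pair $(u,\bu v)$ shows that $u\bu v$ kills $G_a$ and has image in $F_{a'}\subset F_{a'+1}$. If $v\in\fb$, then (iii) for the pair $(u\bu,v)$ shows that $u\bu v$ kills $F_{a+1}$ and has image in $G_{a'+1}\subset G_{a'}$. So $N^2$ and $N^4$ are also killed as stated.

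In degree $n$, the required sequence is
\[ 0\to\bigoplus_{a=0}^nF_a\cap G_a\xrightarrow{\partial}\bigoplus_{p=1}^nF_p\cap G_{p-1}\xrightarrow{\sigma}V_n\xrightarrow{\rho}\bigoplus_{a=0}^n\frac{V_n}{F_a+G_a}\xrightarrow{\partial}\bigoplus_{p=1}^n\frac{V_n}{F_p+G_{p-1}}\to0. \]
Here $(\partial y)_p=y_p-y_{p-1}$, the map $\sigma$ adds the components, and $\rho$ is the diagonal map.

We check that these maps commute with a word $f$. Every component of $f\cdot y$ or $f\cdot z$ is either zero or obtained by applying the map $V(f)$ to a component of $y$ or $z$. For $\rho$ the claim is then clear. For $\sigma$ it holds because each $z_j$ contributes to exactly one component of $f\cdot z$. If $f_p$ is the $j$-th bullet of $f$, then
\[ (f\cdot y)_p-(f\cdot y)_{p-1}=V(f)(y_j-y_{j-1})=(f\cdot\partial y)_p. \]
If $f_p\in E$, then $(f\cdot y)_p$ and $(f\cdot y)_{p-1}$ are both represented by $V(f)y_j$ for the same $j$, so both sides vanish. Thus $\partial$ is a homomorphism too.

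It remains to check exactness, which we do on sections over an affine open set. The first map $\partial$ is injective because $y_0=0$, and $\sigma\partial y=y_n-y_0=0$. Suppose that $\sigma z=0$. Then
\[ y_a=\sum_{p\leqslant a}z_p=-\sum_{p>a}z_p \]
lies in $F_a\cap G_a$, and $z=\partial y$.

Next, $F_p\cap G_{p-1}$ is contained in $F_a$ if $a\geqslant p$, and in $G_a$ if $a<p$. Hence $\rho\sigma=0$. Suppose that $\rho x=0$, and write $x=\alpha_a+\beta_a$ with $\alpha_a\in F_a$ and $\beta_a\in G_a$ for every $a$. Then
\[ z_p=\alpha_p-\alpha_{p-1}=\beta_{p-1}-\beta_p \]
lies in $F_p\cap G_{p-1}$, and $\sigma z=\alpha_n-\alpha_0=x$.

Clearly $\partial\rho=0$. Suppose that $y_0,\ldots,y_n\in V_n$ satisfy $y_p-y_{p-1}=\alpha_p+\beta_{p-1}$ with $\alpha_p\in F_p$ and $\beta_{p-1}\in G_{p-1}$ for every $p$. Put $x=y_0+\sum_p\beta_{p-1}$. Then
\[ y_a-x=\sum_{p\leqslant a}\alpha_p-\sum_{p>a}\beta_{p-1}\in F_a+G_a, \]
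so the class of $y$ is $\rho x$. Finally, the last map is surjective, since we can lift the components of an element to $V_n$ and take partial sums.
\end{proof}

\section{Proofs of Main Theorems}

\subsection{Modules killed by $\fa_r$}
Proposition \ref{key} will reduce a power of $\fa_r$ to $\fa_r$ itself. The next lemma describes, up to modules of smaller rank, the modules which then occur. Fix $1\leqslant r\leqslant d$, and let $p:X\times\Gr(r)\to X$ be the projection.

\begin{lemma}\label{sub}
Let $C$ be a finitely generated $(s-1)$-module on $X\times\Gr(r)$.
\begin{enumerate}
\item[(a)] For $i>0$, the module $\R^ip_*(T(Q)\otimes C)$ has rank at most $r-1$ in the first variable.
\item[(b)] Let $W$ be a submodule of $p_*(T(Q)\otimes C)$. There is a submodule $C'\subset C$ such that $W\subset p_*(T(Q)\otimes C')$, and such that the quotient has rank at most $r-1$ in the first variable.
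\end{enumerate}
\end{lemma}

\begin{proof}
Let $L=\Lambda^rQ$ be the Pl\"ucker line bundle, and let $\delta:L\to Q^{\otimes r}$ be the antisymmetrization map. An element $\omega\in\Lambda^rE$ gives a section $\overline\omega$ of $L$, and its image in $Q^{\otimes r}$ is $\delta(\overline\omega)$. So the operator $\bu^q\omega_1\cdots\omega_t\bu^{n-q}$ acts on $T(Q)\otimes C$ as the composite
\begin{equation}\label{factor}
Q^{\otimes n}\otimes C\xrightarrow{\ \overline\omega_1\cdots\overline\omega_t\ }Q^{\otimes n}\otimes C\otimes L^t\longrightarrow Q^{\otimes(n+rt)}\otimes C.
\end{equation}
The second map inserts $\delta^t:L^t\to Q^{\otimes rt}$ after position $q$. To verify \eqref{rank}, we may fix an affine open set $U\subset X$ and fix the degrees in the last $s-1$ variables. Then $C$ is a coherent sheaf on $U\times\Gr(r)$, and we write $\Gamma$ for sections over this scheme.

(a) For fixed $n$ and large $t$, the middle term of \eqref{factor} has no higher cohomology, by Serre's vanishing theorem.

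(b) The inclusion $W_m\subset p_*(Q^{\otimes m}\otimes C)$ corresponds to a map of $(s-1)$-modules $(Q^*)^{\otimes m}\otimes p^*W_m\to C$. Let $C'$ be the sum of the images of these maps over all $m$. As $Q$ is locally free, $W$ is contained in $p_*(T(Q)\otimes C')$. Now fix $U$ and the other degrees as above, and put
\[ B_t=\{c\in\Gamma(C'\otimes L^t):\ \delta^t(c)\in W_{rt}\}. \]
We have $\delta^{t+1}(\overline\omega c)=(\bu^{rt}\omega)\cdot\delta^t(c)$. Hence $B=\bigoplus_tB_t$ is a graded module over $\Oo(U)\otimes\Sym(\Lambda^rE)$.

For $\eta\in\Lambda^{r-1}E$, antisymmetrization gives a morphism $\bu\wedge\eta\in\C(1,r)$. It acts on $T(Q)$ as the composite of $\delta$ with the map $Q\to L$ given by wedging with $\eta$. These maps $Q\to L$ generate the bundle $Q^*\otimes L\cong\Lambda^{r-1}Q$. For $w\in W_m$ and $\eta_1,\ldots,\eta_m\in\Lambda^{r-1}E$, we therefore have
\[ \big((\bu\wedge\eta_1)\cdots(\bu\wedge\eta_m)\big)\cdot w=\delta^m(c), \]
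where $c\in\Gamma(C'\otimes L^m)$ is the contraction of $w$ with $\eta_1,\ldots,\eta_m$. The left side lies in $W$, so $c\in B_m$. By the definition of $C'$, the images of the resulting maps $c:L^{-m}\to C'$ add up to $C'$. Finitely many of them suffice, since $C'$ is coherent. Serre's theorem, applied in the Pl\"ucker embedding, now gives
\[ B_t=\Gamma(C'\otimes L^t)\qquad\text{for }t\gg0. \]

Let $x\in\Gamma(Q^{\otimes n}\otimes C')$. For large $t$, the map
\[ E^{\otimes n}\otimes B_t\longrightarrow\Gamma(Q^{\otimes n}\otimes C'\otimes L^t) \]
is surjective, again by Serre's theorem. Given $q$ and $\omega_1,\ldots,\omega_t$, we can thus write $\overline\omega_1\cdots\overline\omega_t\,x$ as the image of a sum $\sum_ju_jv_j\otimes c_j$, with $u_j\in E^{\otimes q}$, $v_j\in E^{\otimes(n-q)}$ and $c_j\in B_t$. By \eqref{factor},
\[ (\bu^q\omega_1\cdots\omega_t\bu^{n-q})\cdot x=\sum_j(u_j\bu^{rt}v_j)\cdot\delta^t(c_j), \]
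and this lies in $W$.
\end{proof}

\subsection{A proof of Theorem \ref{generation}}
The induction increases the number of variables and enlarges the base. We therefore prove a more general statement.

\begin{definition}
Let $\Ss(X,s)$ be the triangulated subcategory of $\D(X,s)$ generated by the objects
\[ \R p_*(\F\otimes Z_1\otimes\cdots\otimes Z_s) \]
of the following form. The map $p:X\times Y\to X$ is the projection, where $Y$ is a product of Grassmannians of $E$ with tautological quotient bundles $Q_1,\ldots,Q_l$. The sheaf $\F$ on $X\times Y$ is coherent. Each $Z_i$ is a $*$-product of copies of $\kk_1$ and of modules $T(Q_j)$, and each $Q_j$ occurs exactly once in total.
\end{definition}

These objects lie in $\D(X,s)$ by Lemma \ref{fg}, because $T(Q_j)$ is a quotient of $M(0)\otimes\Oo$. The categories $\Ss(X,s)$ have three evident properties.
\begin{enumerate}
\item[(S1)] $\Ss(X,0)=\D(X,0)$.
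\item[(S2)] The functors $\Psi$ and $\Phi$ send $\Ss(X,s+1)$ into $\Ss(X,s)$.
\item[(S3)] The functor $C\mapsto\R p_*(T(Q)\otimes C)$ sends $\Ss(X\times\Gr(r),s-1)$ into $\Ss(X,s)$.
\end{enumerate}
For (S2), the two functors replace $Z_1\otimes Z_2$ by $Z_1*Z_2$ and $Z_1*\kk_1*Z_2$. For (S3), use the projection formula.

\begin{theorem}\label{relative}
For all $X$ and $s$, one has $\Ss(X,s)=\D(X,s)$.
\end{theorem}

\begin{proof}
It suffices to show that every finitely generated $s$-module $V$ on $X$ lies in $\Ss(X,s)$. Say that $V$ has \emph{type}
\[ \big((r_1,n_1),\ldots,(r_s,n_s)\big),\qquad 0\leqslant r_i\leqslant d,\quad n_i\geqslant1, \]
if it is killed by $\fa_{r_i}^{n_i}$ in the $i$-th variable for every $i$. Every $V$ has a type, by Lemma \ref{nil} with $r=d$. Order the pairs $(r,n)$ lexicographically. The operation of replacing one pair in a type by finitely many smaller pairs, possibly none, can be performed only finitely many times in succession \cite{dm}. We may therefore use induction on the type, for all $X$ and $s$ simultaneously.

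The case $s=0$ is (S1). Let $s\geqslant1$, and write the type as $((r,n),\tau)$. Every construction below uses only the first variable. The ideals recorded in $\tau$ therefore continue to kill the resulting modules in the remaining variables.

\emph{Case 1: $n\geqslant2$.} Apply Proposition \ref{key} with $\fa=\fa_r$ and $\fb=\fa_r^{n-1}$. The modules $N^i$ have type $((r,1),(r,n-1),\tau)$, so they lie in $\Ss(X,s+1)$ by induction. By (S2), four of the five terms of the exact sequence lie in $\Ss(X,s)$. Hence so does the fifth term, $V$.

\emph{Case 2: $n=1$ and $r=0$.} The ideal $\fa_0$ contains $\bu^m$ for every $m\geqslant1$. Thus $V=\kk_0\otimes V_0$, and $V_0$ has type $\tau$. Since $\Gr(0)$ is a point and $T(0)=\kk_0$, we conclude by induction and (S3).

\emph{Case 3: $n=1$ and $r\geqslant1$.} For some $m_0$, the module $V$ is a quotient of
\[ \bigoplus_{m\leqslant m_0}\big(M(m)/\fa_r(m,-)\big)\otimes V_m . \]
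By the definition of $\fa_r$, the module $M(m)/\fa_r(m,-)$ embeds in $\h^0(\Gr(r),T(Q)\otimes(Q^*)^{\otimes m})$. Tensoring over the field $\kk$ is exact, so $V$ is a subquotient of
\[ p_*(T(Q)\otimes C),\qquad\text{where }\ C=\bigoplus_{m\leqslant m_0}(Q^*)^{\otimes m}\otimes V_m . \]
Here $C$ is a finitely generated $(s-1)$-module on $X\times\Gr(r)$, of type $\tau$. It is enough to show that every submodule $W$ of $p_*(T(Q)\otimes C)$ lies in $\Ss(X,s)$.

Choose $C'$ as in Lemma \ref{sub}(b). It has type $\tau$, so $\R p_*(T(Q)\otimes C')$ lies in $\Ss(X,s)$ by induction and (S3). Consider the cone of the natural map
\[ W\longrightarrow\R p_*(T(Q)\otimes C'). \]
Its cohomology modules are $p_*(T(Q)\otimes C')/W$ and the higher direct images of $T(Q)\otimes C'$. They are finitely generated by Lemma \ref{fg}. They have rank at most $r-1$ in the first variable by Lemma \ref{sub}. By Lemma \ref{nil}, they have type $((r-1,n'),\tau)$ for some $n'$. So the cone lies in $\Ss(X,s)$ by induction, and hence so does $W$.
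\end{proof}

\begin{proof}[Proof of Theorem \ref{generation}]
Standard modules are finitely generated by Lemma \ref{fg}. By Theorem \ref{relative}, the category $\D$ is generated by objects $\R\Gamma(Y,\F\otimes Z)$, where $Z$ is a $*$-product of copies of $\kk_1$ and of $T(Q_1),\ldots,T(Q_l)$. For fixed $Y$ and $Z$, this is a triangulated functor of $\F$. By (G2), we may therefore assume that
\[ \F=\mathbf S_{\lambda_1}Q_1\otimes\cdots\otimes\mathbf S_{\lambda_l}Q_l, \]
with each $\lambda_j$ as in the definition of an atom. By the K\"unneth formula and (G1), the complex $\R\Gamma(Y,\F\otimes Z)$ is then the standard module obtained from $Z$ by replacing each $T(Q_j)$ with the atom $Z(r_j,\lambda_j)$, where $r_j$ is the rank of $Q_j$.
\end{proof}

\subsection{Local cohomology}
By Lemma \ref{nil}, the finitely generated modules of rank at most $r$ are those killed by a power of $\fa_r$. They form a Serre subcategory, so $\D_{\leqslant r}$ is triangulated.

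\begin{lemma}\label{small}
A standard module all of whose atoms have rank at most $r$ has rank at most $r$.
\end{lemma}

\begin{proof}
An atom of rank $r'\leqslant r$ satisfies \eqref{rank} with $t=1$, since $\Lambda^{r+1}Q=0$ on $\Gr(r')$. So does $\kk_1$. Suppose that $\fa_r^m$ kills $V$ and $\fa_r^n$ kills $W$. Cut a concatenation of $m+n$ elements of $\fa_r$ at any place. Either the left part lies in $\fa_r^m$ or the right part lies in $\fa_r^n$, in the sense that the element belongs to the corresponding tensor product of subspaces. Hence $\fa_r^{m+n}$ kills $V*W$.
\end{proof}

\begin{lemma}\label{orth}
Let $V$ be a finitely generated module of rank at most $r$. Let $Z=Z_1*\cdots*Z_s$ be a standard module in which some $Z_i$ is an atom $Z(r',\lambda)$ with $r'>r$. Then $\Ext^j(V,Z)=0$ for all $j$.
\end{lemma}

\begin{proof}
Let $N$ be the $s$-module with $N_{a_1,\ldots,a_s}=V_{a_1+\cdots+a_s}$. Since $\Res$ and $\Psi$ are adjoint exact functors,
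\[ \Ext^j(V,Z)=\Ext^j(N,Z_1\otimes\cdots\otimes Z_s). \]
By (G1), the \v Cech complex of the standard affine cover of $\Gr(r')$ is a finite resolution of $Z_i$. Its terms are finite sums of modules $\Gamma(U,\mathbf S_\lambda Q\otimes T(Q))$, where $U$ is affine and some $\omega\in\Lambda^{r'}E$ gives a nowhere vanishing section of $\Lambda^{r'}Q$ on $U$. It suffices to prove that $\Ext^j(N,N')=0$, where $N'$ is $Z_1\otimes\cdots\otimes Z_s$ with $Z_i$ replaced by such a module.

Let $\Sigma_i$ be the shift functor in the $i$-th variable. The morphisms $\omega^t\bu^n$ in that variable define a natural transformation of exact functors
\[ \theta:\mathrm{id}\longrightarrow\Sigma_i^{r't}. \]
Since $r'>r$, we have $\omega\in\fa_r$. So $\theta_N=0$ for large $t$, by Lemma \ref{nil}.

On the other hand, the image of $\omega$ in $Q^{\otimes r'}$ vanishes nowhere on the affine scheme $U$. Hence some map $\varepsilon:Q^{\otimes r'}\to\Oo_U$ sends it to $1$. Applying $\varepsilon^{\otimes t}$ to the first $r't$ tensor factors in the $i$-th variable gives a retraction of $\theta_{N'}$. For $\xi\in\Ext^j(N,N')$, naturality gives
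\[ \theta_{N'}\circ\xi=\Sigma_i^{r't}(\xi)\circ\theta_N=0. \]
Therefore $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Lemma \ref{orth} gives $\Hom(\D_{\leqslant r},\D_{>r})=0$. Let $\D'$ be the triangulated subcategory generated by the standard modules all of whose atoms have rank at most $r$. Then $\D'\subset\D_{\leqslant r}$ by Lemma \ref{small}.

Consider the objects $V$ lying in a triangle $\Gamma_rV\to V\to V'$ with $\Gamma_rV\in\D'$ and $V'\in\D_{>r}$. Since $\Hom(\D',\D_{>r})=0$, such triangles are functorial, and these objects form a triangulated subcategory. It contains all standard modules, so it equals $\D$ by Theorem \ref{generation}.

If $V\in\D_{\leqslant r}$, then $V'$ lies in both $\D_{\leqslant r}$ and $\D_{>r}$. Its identity map is then zero, so $V\cong\Gamma_rV$. Thus $\D'=\D_{\leqslant r}$.
\end{proof}

\subsection{The Grothendieck ring}

\begin{proof}[Proof of Theorem \ref{ring}]
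The first assertion follows from Theorem \ref{generation}. For the second, let $H_l\subset\K_0$ be spanned by the classes of products of at most $l$ factors, each an atom or $\kk_1$. Then $\K_0=\bigcup_lH_l$. Put
\[ P(x)=\prod_{j=0}^d(x-j)^{d^2+2}. \]

By (G2), the atoms of rank $r$ span the image of the map
\[ \K_0(\Gr(r))\longrightarrow\K_0,\qquad[\F]\longmapsto[\R\Gamma(\F\otimes T(Q))]. \]
This map turns multiplication by $[Q]$ into $\Sigma$. The class $[Q]-r$ has rank zero, so its power of exponent $\dim\Gr(r)+1$ vanishes. Also $\Sigma\kk_1=\kk_0$ and $\Sigma\kk_0=0$. Thus $H_1$ is stable under $\Sigma$ and is killed by $P(\Sigma)$.

Separating the cut at the very beginning of a word from the other cuts gives
\[ \Sigma(V*W)\cong(\Sigma V*W)\oplus(V_0\otimes\Sigma W). \]
By induction on $l$, each $H_l$ is stable under $\Sigma$, and
\[ \Sigma(y*z)\equiv(\Sigma y)*z\pmod{H_{l-1}}\qquad\text{for }y\in H_1,\ z\in H_{l-1}. \]
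Hence $P(\Sigma)H_l\subset H_{l-1}$ for $l\geqslant2$, and $P(\Sigma)^l$ kills $H_l$.
\end{proof}

\subsection{Minimal resolutions}\label{regsection}
Following \cite{gl}, let $\h_0(V)_n$ be the quotient of $V_n$ by the images of all $V_m$ with $m<n$. Let $\h_i$ be the left derived functors of $\h_0$. Then $\dim\h_i(V)_n$ is the multiplicity of $M(n)$ in the $i$-th term of a minimal projective resolution of $V$. The regularity of $V$ is
\[ \reg(V)=\sup\{n-i:\h_i(V)_n\neq0\}. \]
The following corollary is a typical use of Theorem \ref{generation}.

\begin{corollary}
A finitely generated $\OI_d$-module $V$ has finite regularity, and its Poincar\'e series $\sum_{i,n}\dim\h_i(V)_n\,x^iy^n$ is rational.
\end{corollary}

\begin{proof}
Regularity makes sense for objects of $\D$, and those of finite regularity form a triangulated subcategory. So it suffices to treat standard modules. Applying $*$ to two minimal resolutions and using \eqref{MM}, we get
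\[ \reg(V*W)\leqslant\reg(V)+\reg(W)+1. \]

Let $R$ be the kernel of $E\otimes\Oo\to Q$ on $\Gr(r)$. The tensor powers of the complex $R\to E\otimes\Oo$ form a resolution
\begin{equation}\label{koszul}
\cdots\longrightarrow M(2)\otimes R^{\otimes2}\longrightarrow M(1)\otimes R\longrightarrow M(0)\otimes\Oo\longrightarrow T(Q)\longrightarrow0.
\end{equation}
Tensor it with $\mathbf S_\lambda Q$ and take the \v Cech complex of a cover by $c$ affine open sets. By (G1), we obtain a right bounded complex of projective modules quasi-isomorphic to $Z(r,\lambda)$. Its $i$-th term is generated in degrees less than $i+c$. So atoms have finite regularity. The case $r=0$ of \eqref{koszul} resolves $\kk_0$. Since $M(i)*\kk_1*M(j)=M(i+j+1)$, it also shows that $\kk_1=\kk_0*\kk_1*\kk_0$ has regularity at most $1$. This proves the first assertion.

For the second, consider the Koszul complex $\bigoplus_mV_m\otimes\C(m,n)$, with the $m$-th summand in homological degree $n-m$. Its differential sends $v\otimes w$ to
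\[ \sum_{p:\,w_p\in E}(-1)^{j}\,(\bu^{j}w_p\bu^{m-j})\cdot v\otimes w^{(p)}. \]
Here $j$ is the number of bullets before position $p$, and $w^{(p)}$ is as in the proof of Lemma \ref{fg}. This complex is exact as a functor of $V$, and its homology in degree zero is $\h_0(V)_n$. For $V=M(l)$ it is, up to signs, a sum of tensor powers of the complex $E\xrightarrow{=}E$, with $n-l$ factors. So it has no higher homology on projective modules, and it computes $\h_\bu(V)_n$.

Now take duals and sum over $n$. The signs depend only on the order of the bullets. We therefore obtain a complex of modules over the category built from $E^*$ in place of $E$, with terms $V_m^*\otimes M(m)$. By Noetherianity, each linear strand $\bigoplus_n\h_{n-m}(V)_n^*$ is a finitely generated module, so it has a rational Hilbert series \cite[\S7.1]{ss1}. Only the strands with $0\leqslant m\leqslant\reg(V)$ can be nonzero.
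\end{proof}

For $d=1$, every finitely generated module also has finite injective dimension \cite[\S1.3.5]{gs}. This does not persist.

\begin{example}\label{injdim}
Let $d\geqslant2$, and let $Q=E/R$ for a subspace $0\neq R\neq E$. Apply $\Hom(-,T(Q))$ to the fiber of \eqref{koszul} at $Q$. All differentials vanish, because the letters in $R$ act as zero on $T(Q)$. Hence
\[ \Ext^j(T(Q),T(Q))\cong\Hom(R,Q)^{\otimes j}\neq0\qquad\text{for all }j\geqslant0. \]
\end{example}

\section{Further questions}

Theorem \ref{ring} gives generators for $\K_0$. When $d=1$, the results of \cite{gs} show that the only relation is $a^2=a+aba$, where $a=[M(0)]$ and $b=[\kk_1]$.

\begin{question}
Find a presentation of the ring $\K_0$ for $d\geqslant2$.
\end{question}

Modules of a new kind appear for $d\geqslant2$. If $E$ has basis $x,y$, then $T(E/\kk x)*T(E/\kk y)$ is the quotient of $M(0)$ with basis the words $y^ix^j$. Its two factors meet without a copy of $\kk_1$ between them. For $d=1$, adjacent atoms can always be eliminated by \eqref{MM}.

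\begin{question}
Are the indecomposable injective $\OI_d$-modules parametrized by finite sequences of quotients of $E$, defined over extension fields of $\kk$, together with the positions of the copies of $\kk_1$?
\end{question}

The proof of Proposition \ref{key} does not use that $\kk$ is a field, and its exact sequence exists without finite generation. Theorem \ref{relative} does use both hypotheses. Gan and Li need neither for their results on $\OI$.

\begin{question}
Is there a version of Theorem \ref{generation} over an arbitrary commutative ring, for a suitable class of $\OI_d$-modules which need not be finitely generated?
\end{question}

\begin{thebibliography}{99}

\bibitem{agpr} E. Aljadeff, A. Giambruno, C. Procesi, A. Regev, \emph{Rings with polynomial identities and finite dimensional representations of algebras}, Amer. Math. Soc. Colloq. Publ. 66, 2020.

\bibitem{blv} R.-O. Buchweitz, G. J. Leuschke, M. Van den Bergh, On the derived category of Grassmannians in arbitrary characteristic, Compos. Math. 151 (2015), 1242--1264.

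\bibitem{dm} N. Dershowitz, Z. Manna, Proving termination with multiset orderings, Comm. ACM 22 (1979), 465--476.

\bibitem{gl} W. L. Gan, L. Li, An inductive method for $\mathrm{OI}$-modules, arXiv:1909.01261.

\bibitem{gs} S. G\"unt\"urk\"un, A. Snowden, The representation theory of the increasing monoid, arXiv:1812.10242.

\bibitem{he} M. Hochster, J. A. Eagon, Cohen--Macaulay rings, invariant theory, and the generic perfection of determinantal loci, Amer. J. Math. 93 (1971), 1020--1058.

\bibitem{jantzen} J. C. Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

\bibitem{kapranov} M. M. Kapranov, On the derived categories of coherent sheaves on some homogeneous spaces, Invent. Math. 92 (1988), 479--508.

\bibitem{lewin} J. Lewin, A matrix representation for associative algebras. I, Trans. Amer. Math. Soc. 188 (1974), 293--308.

\bibitem{pss} A. Putman, S. V Sam, A. Snowden, Stability in the homology of unipotent groups, arXiv:1711.11080.

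\bibitem{ss1} S. V Sam, A. Snowden, Gr\"obner methods for representations of combinatorial categories, J. Amer. Math. Soc. 30 (2017), 159--203.

\bibitem{ss2} S. V Sam, A. Snowden, GL-equivariant modules over polynomial rings in infinitely many variables. II, Forum Math. Sigma 7 (2019), e5.

\end{thebibliography}

\end{document}
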